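\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Definite pairs and alternating links]{Definite pairs and alternating links in interval bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
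\subjclass[2020]{Primary: 57K10, Secondary: 57K12}
\keywords{Alternating link, thickened surface, interval bundle, spanning surface, Gordon-Litherland pairing, definite pair}

\begin{document}

\begin{abstract}
Two spanning surfaces for a link in a thickened surface determine a quadratic form, namely the difference of their Gordon-Litherland forms on pairs of cycles that are homologous in the ambient manifold. We call the surfaces a \emph{definite pair} if this form is positive definite. We prove that a link bounds a definite pair if and only if it is non-split, alternating, and $\ZZ/2$-null-homologous. This strengthens a theorem of Boden and Karimi, which requires each surface to be definite and detects only links of minimal genus. We go on to characterize all alternating links in all interval bundles over compact surfaces, orientable or not, with or without boundary.
\end{abstract}

\maketitle

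\section{Introduction}

Greene proved that a non-split link in $S^3$ is alternating exactly when it has one spanning surface whose Gordon-Litherland pairing is positive definite and another whose pairing is negative definite \cite{Greene}. Howie found a criterion in terms of the Euler characteristics and boundary slopes of two spanning surfaces \cite{Howie}. Criteria of the same kind for almost alternating and toroidally alternating knots are due to Ito \cite{Ito} and Kim \cite{Kim}.

Boden and Karimi carried Greene's theorem over to $\Si\times I$, where $\Si$ is a closed oriented surface and $I=[0,1]$. They showed that a non-split link of minimal genus is alternating if and only if it bounds definite surfaces of both signs \cite{BK}. Kindred used this to prove the flyping theorem in thickened surfaces. He also observed that the only further links obtained from definite surfaces, connected or not, come from classical alternating links lying in balls \cite[\S2.2]{Kindred}. Thus definite surfaces miss many alternating links, such as those that lie over an essential annulus and not in a ball. The theorem also leaves out surfaces with boundary and nonorientable surfaces. Alternating links on the latter are studied in \cite{Drobotukhina, PS}.

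In this paper, we replace definiteness of the two surfaces by a weaker condition on the pair, and we use it to characterize alternating links with no restriction on the link or on the surface.

Let $\Si$ be closed, connected, and oriented, and let $p\colon\Si\times I\to\Si$ be the projection. For a surface $F\subset\Si\times I$, let $\cG_F$ be its Gordon-Litherland form \cite{GL, BCK}. Given spanning surfaces $P$ and $N$ for a link $L$, set
\begin{equation}\label{eq:Q}
\begin{split}
H(P,N)&=\{(x,y)\in H_1(P)\oplus H_1(N)\mid p_*x=p_*y\},\\
\cQ(x,y)&=\cG_P(x)-\cG_N(y).
\end{split}
\end{equation}
We call $(P,N)$ a \emph{definite pair} if the quadratic form $\cQ$ is positive definite on $H(P,N)$. In other words, cycles on $P$ have larger framing than the cycles on $N$ to which they are homologous.

\begin{theorem}\label{thm:main}
Let $\Si$ be a closed, connected, oriented surface. A link in $\Si\times I$ bounds a definite pair if and only if it is non-split, alternating, and $\ZZ/2$-null-homologous.
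\end{theorem}

A positive definite surface and a negative definite surface always form a definite pair, so Theorem~\ref{thm:main} recovers the fact that a link bounding such surfaces is non-split and alternating. (The additional conclusion of minimal genus in \cite{BK} concerns links not contained in a ball, and it comes from a separate criterion, \cite[Theorem 3.1]{BCK}.) On the other hand, neither member of a definite pair need be definite.

Now let $p\colon M\to\Si$ be any $I$-bundle over any compact connected surface. A link diagram on $\Si$ is \emph{alternating} if each edge runs from an undercrossing to an overcrossing when the bundle is trivialized along that edge. A link is alternating if it has such a diagram, and it is \emph{split} if it has a disconnected diagram. Definite pairs make sense in this setting too: one lets the two surfaces share out the circles of $\partial\Si$, and one works invariantly in the smallest cover of $M$ that is a thickened orientable surface. See Definition~\ref{def:general}.

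We say that $L$ \emph{fills} $\Si$ if every diagram of $L$ is connected and has only disks and boundary collars as complementary regions. For closed oriented $\Si$, these are the non-split links of minimal genus. If $L$ is split, we may replace it by the sublinks given by the components of a disconnected diagram, and repeat until only non-split links remain. We call these the \emph{pieces} of $L$. Each piece can be isotoped to fill a $\pi_1$-injective subsurface (Lemma~\ref{lem:fill}).

\begin{theorem}\label{thm:general}
Let $p\colon M\to\Si$ be an $I$-bundle over a compact connected surface.
\begin{enumerate}
\item[(i)] A link that fills $\Si$ is alternating if and only if it bounds a definite pair.
\item[(ii)] Let $L$ be any link in $M$, with pieces $L_1,\dots,L_k$. Isotope each $L_i$ to fill a compact, connected, $\pi_1$-injective subsurface $\Si_i$. Whatever choices are made, $L$ is alternating if and only if each $L_i$ bounds a definite pair in $p^{-1}(\Si_i)$.
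\end{enumerate}
\end{theorem}

This covers links that are split, stabilized, or nontrivial in $\ZZ/2$ homology. It covers annular links, links in handlebodies, and links in $\RP^3$. Two consequences can be stated using only the usual Gordon-Litherland form.

\begin{corollary}\label{cor:knots}
Let $\Si$ be closed, connected, and oriented. A $\ZZ/2$-null-homologous knot in $\Si\times I$ is alternating if and only if it has two non-homologous spanning surfaces, one positive semidefinite and the other negative semidefinite.
\end{corollary}

\begin{corollary}\label{cor:one}
Let $\Si$ be closed, connected, and nonorientable, with orientable double cover $\wt\Si$. A link in $\Si\times I$ that fills $\Si$ is alternating if and only if its preimage in $\wt\Si\times I$ bounds a positive definite spanning surface.
\end{corollary}

As in \cite{Greene, Howie, BK}, the diagram is found by collapsing the arcs of $P\cap N$ to obtain a closed surface. In \cite{Greene, BK}, the genus of this surface is computed from the invariance of link signatures. We do not use signatures. We show instead that $\cQ$ is a sum of one square per crossing on a large subspace, so that excess genus forces $\cQ$ to have a null vector.

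\medskip\noindent
\textbf{Notations and Conventions.} Homology has real coefficients unless others are shown. Links are nonempty and are taken up to isotopy. Spanning surfaces are connected and may be nonorientable. Two spanning surfaces $P,N$ are \emph{homologous} if the $\ZZ/2$ cycle $P+N$ bounds in $\Si\times I$. We identify $\Si$ with the set of midpoints of the fibers. As in \cite{PS}, every link component in an alternating diagram is required to pass through a crossing. This is no restriction in a product, where one can add kinks. In general it only rules out crossingless curves along which the bundle is twisted.

\section{Gordon-Litherland pairing}

In this section, we recall the pairing, compute it for checkerboard surfaces, and record how $\cQ$ changes under two moves. Here $\Si$ is compact, connected, and oriented.

For disjoint $1$-cycles $a,b$ in $\Si\times I$, let $\lk(a,b)$ be the signed number of crossings of $a$ over $b$. It equals the intersection number $a\cdot B$ for any $2$-chain $B$ with $\partial B-b$ supported in $\Si\times\{1\}$, and $\lk(a,b)-\lk(b,a)=\pm\, p_*a\cdot p_*b$; see \cite{BCK, BK}. We use the symmetrized linking number $\lambda(a,b)=\frac12(\lk(a,b)+\lk(b,a))$. It satisfies
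\begin{equation}\label{eq:bound}
\lambda(\partial A,b)=b\cdot A
\end{equation}
for every $2$-chain $A$ whose boundary misses $b$.

Let $F\subset\Si\times I$ be a compact surface, possibly closed. For a cycle $a$ on $F$, let $\tau a$ be the cycle obtained by pushing $a$ off $F$ in both normal directions. The Gordon-Litherland pairing on $H_1(F)$ is
\[
\cG_F(a,b)=\lambda(\tau a,b).
\]
Since $\lk(b,\tau a)=\lk(\tau b,a)$, this is the symmetric pairing of \cite{BCK, BK}. We write $\cG_F(a)=\cG_F(a,a)$. For a simple closed curve, this is twice the framing induced by $F$. The pairing of the level surface $\Si$ is zero.

Let $S$ be a closed oriented surface embedded in $\Si\times I$, and let $D$ be a checkerboard colored link diagram on $S$. Its black and white surfaces $P$ and $N$ agree with the black and white regions away from the crossings. At a crossing $e$ they contain half-twisted bands of opposite handedness, which meet in an arc. For $x\in H_1(P)$, let $\bar x\in H_1(S)$ be its projection, and let $x_e$ be the algebraic number of times it runs through the band at $e$. Define $\bar y$ and $y_e$ for $y\in H_1(N)$ in the same way.

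\begin{lemma}\label{lem:diagram}
There are signs $\eta_e$, determined by the handedness of the black band at $e$, such that
\[
\cG_P(x)=\cG_S(\bar x)+\sum_e\eta_ex_e^2,\qquad
\cG_N(y)=\cG_S(\bar y)-\sum_e\eta_ey_e^2 .
\]
The bands can be directed so that $\bar x\cdot\bar y=\sum_e x_ey_e$.
\end{lemma}

\begin{proof}
This is the usual Goeritz computation, cf.\ \cite{GL}. Joining the black regions by flat bands gives a subsurface of $S$ with the same spine as $P$, and its form is $\cG_S(\bar x)$. To obtain $P$, we put a half-twist in each band. In the band at $e$, the core and its two push-offs all carry weight $x_e$, so the half-twist changes $\lambda(\tau x,x)$ by $\pm x_e^2$. The same applies to $N$, with the opposite handedness. Finally, $\bar x$ and $\bar y$ meet only at the crossings, where the cores of the two bands cross once. Direct each white band so that this intersection is positive.
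\end{proof}

Note that $D$ is alternating exactly when $\eta_e$ takes the same value at the two ends of every edge.

Now let $P,N$ be any spanning surfaces for $L=K_1\cup\dots\cup K_m$. Let $d(P,N)$ be the number of non-positive eigenvalues of $\cQ$ on $H(P,N)$. This is the largest dimension of a subspace on which $\cQ\le0$, and it is zero exactly for definite pairs. Let $n_i=\frac12\cQ([K_i],[K_i])$ be the difference of the framings that $P$ and $N$ induce on $K_i$.

\begin{lemma}\label{lem:moves}
\begin{enumerate}
\item[(i)] Attaching a small half-twisted band along $K_i$, with positive framing to $P$ or with negative framing to $N$, raises $n_i$ by $2$ and does not change $d(P,N)$.
\item[(ii)] Attaching a thin tube to $P$, along an arc that meets $P$ only in its endpoints, raises $d(P,N)$ by $1$.
\end{enumerate}
Neither move changes the $\ZZ/2$ homology class of $P+N$.
\end{lemma}

\begin{proof}
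The last statement is clear. In (i), the core of the new band is null-homologous in $\Si\times I$ and adds an orthogonal summand $\langle1\rangle$ to $\cQ$. The class $[K_i]$ changes by twice this core.

In (ii), let $P'$ be the new surface and $\cQ'$ the new form. Then $H_1(P')=H_1(P)\oplus\langle\mu,\ell\rangle$, where $\mu$ is the meridian of the tube, $\ell$ runs once along the tube, and the classes in $H_1(P)$ are represented away from it. The inner push-off of $\mu$ bounds a disk missing $P'$, and the outer one bounds a disk meeting $P'$ in $\mu$. By \eqref{eq:bound}, $\mu$ is orthogonal to itself and to $H_1(P)$, while $\cG_{P'}(\mu,\ell)=\pm1$.

Put $v=(\mu,0)\in H(P',N)$. Then $v^\perp=H(P,N)\oplus\langle v\rangle$. If this is all of $H(P',N)$, then $\cQ'\cong\cQ\oplus\langle0\rangle$. Otherwise $v$ lies in a hyperbolic plane whose orthogonal complement is isomorphic to $v^\perp/\langle v\rangle$, and $\cQ'\cong\cQ\oplus\langle1\rangle\oplus\langle-1\rangle$.
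\end{proof}

\section{Definite pairs}\label{S3}

In this section, $\Si$ is closed, connected, and oriented, of genus $g$. We show that alternating diagrams give definite pairs. We then associate a closed surface to an arbitrary pair and bound its genus in terms of $d(P,N)$.

\begin{lemma}\label{lem:easy}
The checkerboard surfaces of a connected, checkerboard colored, alternating diagram $D$ on $\Si$ form a definite pair, when taken in the appropriate order.
\end{lemma}

\begin{proof}
Since $D$ is connected, both surfaces are connected and all the signs $\eta_e$ agree. Choose the colors so that $\eta_e=1$. By Lemma~\ref{lem:diagram},
\begin{equation}\label{eq:semi}
\cG_P(x)=\sum_e x_e^2,\qquad \cG_N(y)=-\sum_e y_e^2 .
\end{equation}
Hence $\cQ\ge0$. If $(x,y)\in H(P,N)$ and $\cQ(x,y)=0$, then all $x_e$ and $y_e$ vanish, so $x$ and $y$ are represented by cycles in the black and white regions. The difference of these cycles lies in the kernel of $H_1(\Si\sm D)\to H_1(\Si)$. This kernel is zero, because $H_2(\Si)\to H_2(\Si,\Si\sm D)\cong H^0(D)$ is onto when $D$ is connected. Thus $x=0$ and $y=0$.
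\end{proof}

Let $P,N$ be spanning surfaces for $L$, and let $\nu(L)$ be a tubular neighborhood. We say that the pair is in \emph{standard position} if:
\begin{itemize}
\item every $n_i$ is positive, and the two longitudes cut out by $P$ and $N$ on $\partial\nu(K_i)$ meet in exactly $n_i$ points;
\item $P$ and $N$ run radially from these longitudes to $L$, and they are transverse outside $\nu(L)$.
\end{itemize}
By Lemma~\ref{lem:moves}(i), any pair can be brought into standard position by attaching bands and isotoping, without changing $d(P,N)$.

The following construction is taken from \cite[\S\S2--3]{Howie}; see also \cite{Greene} and \cite[\S4]{BK}. For a pair in standard position, the intersection of $P$ and $N$ outside $\nu(L)$ consists of some circles and $c=\frac12\sum n_i>0$ arcs. All the intersection points on $\partial\nu(L)$ have the same sign. An arc whose two endpoints have the same sign is \emph{standard}: after it is extended to $L$, it has a ball neighborhood in which $P$ and $N$ are the two bands at a crossing. Replace $P\cup N$ in each such ball by the equatorial disk. The result is a closed connected immersed surface $S$, homologous to $P+N$ mod $2$, whose only singularities are the circles of $P\cap N$. It carries a diagram $D$ of $L$ that misses these circles. Reflecting the local model reverses both the handedness of the band of $P$ and the signs of the endpoints. So this handedness is the same at all crossings, and $D$ is alternating.

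Define $h$ by $2-2h=\chi(S)=\chi(P)+\chi(N)+c$. Equivalently,
\begin{equation}\label{eq:betti}
b_1(P)+b_1(N)=2h+c .
\end{equation}
Set $g_0=0$ if $P$ and $N$ are homologous, and $g_0=g$ if they are not.

\begin{proposition}\label{prop:key}
For every pair in standard position, $h\le g_0+d(P,N)$.
\end{proposition}

\begin{proof}
We first reduce to the case where $S$ is embedded. Suppose that $P\cap N$ contains a circle outside $\nu(L)$. Since $N$ is connected and $c>0$, there is an embedded path in $N\sm\nu(L)$ from some circle to some arc whose interior misses $P$. Attach a tube to $P$ along this path. The tube meets $N$ in two parallel copies of the path, so the circle and the arc merge into a single arc. The new pair is in standard position, with the same $c$ and one circle fewer. Both $h$ and $d(P,N)$ go up by $1$, by \eqref{eq:betti} and Lemma~\ref{lem:moves}(ii). We may therefore assume that there are no circles.

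Now $S$ is embedded, and $P,N$ are the checkerboard surfaces of $D$. As $\Si\times I$ embeds in $S^3$, the surface $S$ is separating and orientable, and its genus is $h$. The signs $\eta_e$ all agree. Applying Lemma~\ref{lem:diagram} to $([K_i],[K_i])$, for which $\bar x=\bar y$ and $\cQ=2n_i>0$, shows that they equal $1$.

There is a compact region $R\subset\Si\times I$ with $\partial R=S$ if $P$ and $N$ are homologous, and with $\partial R=S\sqcup(\Si\times\{0\})$ if they are not. By Poincar\'e-Lefschetz duality, the kernel of $H_1(\partial R)\to H_1(R)$ has dimension $h+g_0$. Since $H_1(S)$ has codimension $2g_0$ in $H_1(\partial R)$, the space
\[
V=\ker\big(H_1(S)\to H_1(R)\big)
\]
has dimension at least $h-g_0$.

Let $u\in V$. The push-off of $u$ into $R$ bounds a chain missing $S$, and the other push-off bounds a chain meeting $S$ transversely in $u$. By \eqref{eq:bound}, we can orient $S$ so that
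\[
\cG_S(u,v)=u\cdot v\qquad\text{for all } u\in V,\ v\in H_1(S).
\]
Consider the subspace
\[
W=\{(x,y)\in H_1(P)\oplus H_1(N)\mid \bar x-\bar y\in V\}.
\]
Classes in $V$ vanish in $H_1(\Si\times I)$, so $W\subset H(P,N)$. By \eqref{eq:betti},
\begin{equation}\label{eq:dimW}
\dim W\ge(2h+c)-(2h-\dim V)\ge c+h-g_0 .
\end{equation}
For $(x,y)\in W$, Lemma~\ref{lem:diagram} gives
\begin{equation}\label{eq:squares}
\begin{split}
\cQ(x,y)&=\cG_S(\bar x-\bar y,\bar x+\bar y)+\sum_e(x_e^2+y_e^2)\\
&=2\,\bar x\cdot\bar y+\sum_e(x_e^2+y_e^2)=\sum_e(x_e+y_e)^2 .
\end{split}
\end{equation}
The $c$ linear equations $x_e+y_e=0$ thus cut out a subspace of $W$, of dimension at least $h-g_0$, on which $\cQ$ vanishes. Hence $d(P,N)\ge h-g_0$.
\end{proof}

\begin{remark}
The equations $x_e+y_e=0$ are the discrete Cauchy-Riemann equations for a graph and its dual; see for instance \cite{Mercat}.
\end{remark}

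The tubes in the last proof served only to obtain the estimate. The next lemma removes the double circles of the original surface $S$ without changing its Euler characteristic. For knots in $S^3$, Howie \cite{Howie} and Kim \cite{Kim} remove them by other means when $\chi(S)=2$ and $\chi(S)=0$.

\begin{lemma}\label{lem:resolve}
Let $S$ be a closed connected surface immersed in a $3$-manifold, whose only singularities are disjoint transverse double circles. Suppose that the monodromy around each circle preserves each of the two pairs of opposite quadrants. Then cutting and pasting along the circles yields a connected embedded surface $S'$ with the same Euler characteristic and $\ZZ/2$ homology class as $S$.
\end{lemma}

\begin{proof}
By the hypothesis, both ways of smoothing the cross are defined all the way around a double circle. Neither changes the Euler characteristic or the $\ZZ/2$ class. By induction, it suffices to show that one of them keeps the abstract surface connected.

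Label the half-sheets at one point of the circle $1,2,3,4$ in cyclic order, and cut $S$ along the preimage of the circle. Every component of the cut surface contains one of these half-sheets. Joining $1$ to $3$ and $2$ to $4$ gives back the connected surface $S$. So some component contains both an odd and an even half-sheet, and after relabeling these are $1$ and $2$. The smoothing that joins $2$ to $3$ and $4$ to $1$ is then connected.
\end{proof}

The hypothesis holds for the surface $S$ built from $P$ and $N$. Indeed, the monodromy preserves the orientation of the normal disk and each of the two sheets, so it is the identity or the rotation by $\pi$.

\begin{lemma}\label{lem:connected}
For a definite pair in standard position, the diagram $D$ is connected.
\end{lemma}

\begin{proof}
Let $S'$ be given by Lemma~\ref{lem:resolve}. It is embedded, hence orientable, and it agrees with $S$ near $D$. Let $U\subset S'$ be a thin oriented neighborhood of one component of $D$. Write $\partial U=x-y$, where the multicurve $x$ lies in $P$ and $y$ lies in $N$. Then $x$ and $y$ are homologous in $S'$, so $(x,y)\in H(P,N)$ and $\cQ(x,y)=\cG_{S'}(x)-\cG_{S'}(y)=0$. Therefore $x$ is null-homologous in $P$.

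It follows that $x$ is the boundary of a linear combination of oriented components of $P\sm x$. A component that meets $L=\partial P$ has coefficient zero. This applies in particular to the part of $P$ lying over $U$. Every other component is adjacent to that part along a curve of $x$, so it has coefficient $\pm1$ and misses $L$. Thus all of $L$ lies over $U$.
\end{proof}

\section{Split links and subsurfaces}

In this section, $p\colon M\to\Si$ is any $I$-bundle over a compact connected surface. We show that being alternating is unaffected by passing to pieces or to $\pi_1$-injective subsurfaces.

A connected alternating diagram on a closed oriented surface is known to represent a non-split link, and \cite{BK-classical} proves this using the determinant. We need a version for infinite covers, which we obtain from Fox colorings. In a product bundle, a \emph{coloring} assigns an integer to each arc of a diagram so that $2a=a'+a''$ at every crossing, where $a$ is the color of the over-arc and $a',a''$ are the colors of the under-arcs. The parity of the color is constant along each link component.

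\begin{lemma}\label{lem:color}
A coloring of a possibly infinite alternating diagram that is nonzero on only finitely many arcs is constant on each connected component of the diagram.
\end{lemma}

\begin{proof}
Each arc occurs once as an over-arc and twice as an under-arc. Summing over the crossings, we get
\[
\sum(a'-a'')^2=\sum\big(2(a')^2+2(a'')^2-4a^2\big)=0 .
\]
So $a=a'=a''$ at every crossing.
\end{proof}

\begin{lemma}\label{lem:cover}
Suppose that an isotopy carries a link $L\subset M$ with diagram $D$ to a link with alternating diagram $D'$. Let $\Si'\to\Si$ be any covering, and let $L_0$ be a compact sublink of the preimage of $L$. If $L_0$ has no crossings with the rest of the preimage in the lift of $D$, then the same is true in the lift of $D'$.
\end{lemma}

\begin{proof}
Passing to a further cover of degree at most two, we may assume that the bundle is a product over $\Si'$. Color the lift of $D$ by $1$ on $L_0$ and by $0$ elsewhere. The isotopy is a finite sequence of Reidemeister moves in disks, and each of these lifts to moves in a locally finite family of disjoint disks. A coloring extends uniquely across a move and is unchanged outside the disk. If it vanishes in the disk, it continues to do so. We thus obtain a finitely supported coloring of the lift of $D'$ that is odd on $L_0$ and even elsewhere. Now apply Lemma~\ref{lem:color}.
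\end{proof}

Taking $\Si'=\Si$, we see that a link with a connected alternating diagram is non-split.

\begin{proposition}\label{prop:sub}
Let $\Si_0\subset\Si$ be a compact, connected, $\pi_1$-injective subsurface. A link in $p^{-1}(\Si_0)$ is alternating in $p^{-1}(\Si_0)$ if and only if it is alternating in $M$.
\end{proposition}

\begin{proof}
One direction is clear. Suppose that $L$ is alternating in $M$, and let $\Si'\to\Si$ be the cover with group $\pi_1(\Si_0)$. Then $\Si_0$ lifts homeomorphically, and with it $L$ lifts to a link $L_0$ having no crossings with the rest of the preimage. Lift an isotopy from $L$ to an alternating position. By Lemma~\ref{lem:cover}, the final diagram of $L_0$ is a union of connected components of an alternating diagram. So $L_0$ is alternating over $\Si'$.

If $\Si_0$ is a disk and $\Si'$ is a sphere, this says that $L$ is a classical alternating link, as required. In all other cases, the interior of $\Si'$ is obtained from $\Si_0$ by attaching open collars. It is then homeomorphic to the interior of $\Si_0$ by a map that is covered by a bundle isomorphism equal to the identity near $L_0$. This carries the isotopy into $p^{-1}(\Si_0)$.
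\end{proof}

For a connected diagram $D$, let $\Si(D)$ be the union of a regular neighborhood of $D$ and all the disk regions of $\Si\sm D$. No component of its complement is a disk, so $\Si(D)$ is $\pi_1$-injective.

\begin{proposition}\label{prop:split}
Let $D_1,\dots,D_k$ be the connected components of a diagram of $L$, representing sublinks $L_1,\dots,L_k$. Then $L$ is alternating if and only if every $L_i$ is.
\end{proposition}

\begin{proof}
If $L$ is alternating, then so is each $L_i$, by Lemma~\ref{lem:cover} with $\Si'=\Si$. For the converse, we use induction on $k$. If no $D_i$ lies in a disk, the surfaces $\Si(D_i)$ are disjoint, and we apply Proposition~\ref{prop:sub} to each of them.

Otherwise, an innermost choice gives a disk that contains one $D_j$ and misses the others. By Proposition~\ref{prop:sub}, $L_j$ is alternating in a ball over this disk. By induction, an ambient isotopy puts $L\sm L_j$ in alternating position, and it carries the ball along. We can then shrink the ball and move it, in the complement of $L\sm L_j$, to a standard position over a small disk that misses the diagram.
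\end{proof}

\begin{lemma}\label{lem:fill}
A non-split link can be isotoped to fill a compact, connected, $\pi_1$-injective subsurface.
\end{lemma}

\begin{proof}
Choose a diagram $D$ that maximizes $\chi(\Si(D))$ and, subject to this, the number of boundary circles of $\Si(D)$. Let $D'$ be any diagram obtained by an isotopy over $\Si(D)$. It is connected, and $\Si(D')\subset\Si(D)$. By the first maximality condition, each non-disk region of $\Si(D)\sm D'$ is an annulus or a M\"obius band. By the second, each is a boundary collar.
\end{proof}

\section{Characterization of alternating links}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:general}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An alternating diagram of a non-split, $\ZZ/2$-null-homologous link is connected and checkerboard colorable, so Lemma~\ref{lem:easy} provides a definite pair.

Conversely, let $(P,N)$ be a definite pair for $L$. Clearly $L$ is $\ZZ/2$-null-homologous. Put the pair in standard position. By Lemmas~\ref{lem:resolve} and~\ref{lem:connected}, $L$ has a connected alternating diagram $D$ on a connected embedded surface $S'$ of genus $h$, homologous to $P+N$ mod $2$. By Proposition~\ref{prop:key}, $h\le g_0$.

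If $h=0$, then $D$ lies in a disk in $S'$, and any embedded disk can be isotoped into $\Si$. If $h>0$, then $P$ and $N$ are not homologous, so $S'$ separates the two boundary components of $\Si\times I$. The projection $S'\to\Si$ then has degree $\pm1$. As $h\le g$, we get $h=g$, and the projection is a homotopy equivalence. Thus $S'$ is incompressible, and by \cite[Corollary 3.2]{Waldhausen} it is isotopic to $\Si$. In both cases, $L$ has a connected alternating diagram on $\Si$. It is non-split by Lemma~\ref{lem:cover}.
\end{proof}

We turn to an arbitrary $I$-bundle $M$ over a compact connected surface $\Si$. Let $\wt\Si\to\Si$ be the cover corresponding to the loops that preserve both the local orientation of $\Si$ and the orientation of the fiber. The induced cover of $M$ is a product $\wt M=\wt\Si\times I$, with $\wt\Si$ orientable. Its deck group $\Ga$ has order $1$, $2$, or $4$. Fix an orientation of $\wt\Si$, and let $\wt L$ be the preimage of a link $L\subset M$.

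\begin{definition}\label{def:general}
A \emph{spanning pair} for $L$ consists of compact connected surfaces $P,N\subset\wt M$ such that:
\begin{enumerate}
\item[(i)] $\partial P=\wt L\cup\alpha$ and $\partial N=\wt L\cup\beta$, where $\alpha\sqcup\beta=\partial\wt\Si$, and the surfaces meet $\partial\wt M$ transversely in $\alpha$ and $\beta$;
\item[(ii)] the orientation-preserving elements of $\Ga$ preserve $P$ and $N$, and the other elements exchange them.
\end{enumerate}
Orient $\alpha$ and $\beta$ as the boundary of $\wt\Si$, and define $H(P,N)$ and $\cQ$ by \eqref{eq:Q} in $\wt M$. The pair is \emph{definite} if $\cQ$ is positive on every element of $H(P,N)$ that is not a multiple of $(\alpha,-\beta)$.
\end{definition}

For a product over a closed oriented surface, this is the earlier definition. If $M$ is orientable, $P$ and $N$ are the preimages of two surfaces in $M$. If $M$ is nonorientable, $N$ is determined by $P$.

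We need one standard fact about $I$-bundles, whose derivation we include.

\begin{lemma}\label{lem:middle}
Let $\Si$ be closed, and let $S'\subset M$ be a closed surface whose preimage in $\wt M$ is isotopic to $\wt\Si$. Then $S'$ is isotopic to $\Si$.
\end{lemma}

\begin{proof}
Each component of $M$ cut along $S'$ is the quotient of $\wt\Si\times I$ by a finite group acting freely and preserving both boundary components. Such a quotient is a product, by \cite[Theorem 10.2]{Hempel}, or by \cite{Livesay} if its boundary consists of projective planes. If the bundle is trivial, then $S'$ is boundary parallel and we are done.

Otherwise, $M$ is also a twisted $I$-bundle with middle surface $S'$. The projection $S'\to\Si$ is a homotopy equivalence, so it is homotopic to a homeomorphism. Lifting the homotopy to the double cover $\partial M$, we extend this to a homeomorphism $\varphi$ of $M$ with $\varphi(S')=\Si$ that is homotopic to the identity as a map of $(M,\partial M)$. Suppose that $\Si\ne\RP^2$. After an isotopy near $\partial M$, the homotopy can be taken to be fixed on $\partial M$. The manifold $M$ is $P^2$-irreducible and sufficiently large, and homeomorphisms of such a manifold that are homotopic rel boundary are isotopic \cite{Waldhausen, Hatcher}. So $\varphi$ is isotopic to the identity.

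If $\Si=\RP^2$, the interior of $M$ is $\RP^3$ minus a point, and $\varphi$ preserves orientation. Every orientation-preserving homeomorphism of $\RP^3$ is isotopic to the identity \cite{Bonahon}, so $S'$ is isotopic in $\RP^3$ to a linear plane. Composing with a path of isometries, we may assume that the isotopy fixes the point. All linear planes missing the point are isotopic in its complement.
\end{proof}

\begin{proposition}\label{prop:closed}
If $\Si$ is closed and $L\subset M$ bounds a definite pair, then $L$ is alternating.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $\Ga$ is nontrivial. We carry out the construction of Section~\ref{S3} equivariantly. Let $\Ga_0\subset\Ga$ be the orientation-preserving subgroup. If $\Ga_0=\Ga$, we can modify $P/\Ga$ and $N/\Ga$ independently in $M$. Otherwise we can modify $P/\Ga_0$ in $\wt M/\Ga_0$, and let this determine $N$. A positive band on $P$ then gives a negative band on $N$.

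First attach bands until all $n_i$ are positive. Give the tori and Klein bottles of $\partial\nu(L)$ flat metrics with geodesic meridians, and make the longitudes cut out by $P$ and $N$ geodesic in the lifted metrics. They then meet minimally. A small perturbation makes the image of $P\cup N$ self-transverse outside $\nu(L)$, so that $P$ and $N$ are transverse there. The pair is now in standard position, and it is still a definite spanning pair.

The group $\Ga$ permutes the arcs of $P\cap N$ freely, since an element preserving an arc would have a fixed point. So the collapse can be done equivariantly. It gives an invariant immersed surface $\wt S$ carrying an invariant alternating diagram $\wt D$, which is connected by Lemma~\ref{lem:connected}. The quotient $S=\wt S/\Ga$ is immersed in $M$, and its only singularities are disjoint transverse double circles.

By Definition~\ref{def:general}(ii), the monodromy around a double circle of $S$ exchanges the two sheets exactly when it reverses orientation. It is therefore the identity, the rotation by $\pi$, or the reflection in a line bisecting two quadrants. Each of these preserves both pairs of opposite quadrants. Lemma~\ref{lem:resolve} gives a connected embedded surface $S'\subset M$ carrying the alternating diagram $\wt D/\Ga$ of $L$.

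Let $\wt S'$ be the preimage of $S'$. The group $\Ga$ permutes its components transitively and preserves the one containing $\wt D$, so $\wt S'$ is connected. It has the Euler characteristic and $\ZZ/2$ class of $\wt S$. If $P$ and $N$ were homologous, Proposition~\ref{prop:key} would make $\wt S'$ a null-homologous sphere. This sphere would bound an invariant ball, contrary to Brouwer's fixed point theorem. So $\wt S'$ separates the boundary components of $\wt M$ and has genus at most $g(\wt\Si)$. It is then isotopic to $\wt\Si$, as in the proof of Theorem~\ref{thm:main}, or by the Schoenflies theorem if $\wt\Si$ is a sphere. By Lemma~\ref{lem:middle}, $S'$ is isotopic to $\Si$. By uniqueness of tubular neighborhoods, the isotopy can be chosen to carry $\wt D/\Ga$ to an alternating diagram on $\Si$.
\end{proof}

Suppose now that $\partial\Si\ne\varnothing$ and that $(P,N)$ is a spanning pair. The bundle is then trivial over each boundary circle. Otherwise, the deck transformation of that circle would reverse the orientation of $\wt M$ and preserve a component of $\alpha\cup\beta$, whereas it must exchange $\alpha$ and $\beta$. Attach a one-holed torus to each boundary circle and extend the bundle trivially. This gives a bundle $M^+$ over a closed surface $\Si^+$, in which $\Si$ is $\pi_1$-injective. The associated cover $\wt\Si^+$ is $\wt\Si$ with a one-holed torus $T_j$ attached to each boundary circle $\gamma_j$. Add $T_j$ to whichever of $P,N$ contains $\gamma_j$. This gives a spanning pair $(P^+,N^+)$ for $L$ in $M^+$.

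\begin{lemma}\label{lem:cap}
The pair $(P,N)$ is definite if and only if $(P^+,N^+)$ is.
\end{lemma}

\begin{proof}
Inclusion induces a map $H(P,N)\to H(P^+,N^+)$ that preserves $\cQ$. It suffices to show that this map is onto, with kernel spanned by $(\alpha,-\beta)$.

For each of $P$, $N$, and $\wt\Si$, attaching $T_j$ kills $[\gamma_j]$ in first homology and adds a summand $H_1(T_j)$. Each $T_j$ lies in only one of $P^+$ and $N^+$, so an element of $H(P^+,N^+)$ has no component in any $H_1(T_j)$. It is thus represented by some $(x,y)\in H_1(P)\oplus H_1(N)$ with $p_*x-p_*y$ in the span of the $[\gamma_j]$. Changing $x$ by circles of $\alpha$ and $y$ by circles of $\beta$, we can arrange that $p_*x=p_*y$. This proves surjectivity. The kernel is as claimed because the only relation among the $[\gamma_j]$ in $H_1(\wt\Si)$ is that their sum vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
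(i) Suppose that $L$ bounds a definite pair. If $\Si$ is closed, then $L$ is alternating by Proposition~\ref{prop:closed}. If not, then $L$ is alternating in $M^+$ by Lemma~\ref{lem:cap} and Proposition~\ref{prop:closed}, and hence in $M$ by Proposition~\ref{prop:sub}.

Conversely, suppose that $L$ fills $\Si$ and has an alternating diagram $D$. Then $D$ is connected and $\pi_1(D)\to\pi_1(\Si)$ is onto. So its lift $\wt D$ is a connected alternating diagram whose regions are disks and collars. Label each corner at a crossing by the handedness of the checkerboard band that would pass through it. Since $\wt D$ is alternating, the label is constant around each region, and this defines a checkerboard coloring. The labels depend only on the orientation of $\wt M$. Hence the checkerboard surfaces, constructed equivariantly, form a spanning pair $(P,N)$. If $\Si$ is closed, then this pair, suitably ordered, is definite by Lemma~\ref{lem:easy}. Otherwise $P^+,N^+$ are the checkerboard surfaces of $\wt D$ on $\wt\Si^+$, and we apply Lemmas~\ref{lem:easy} and~\ref{lem:cap}.

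(ii) By repeated use of Proposition~\ref{prop:split}, $L$ is alternating if and only if each piece $L_i$ is alternating in $M$. By Proposition~\ref{prop:sub}, this holds if and only if each $L_i$ is alternating in $p^{-1}(\Si_i)$. Now apply (i).
\end{proof}

\section{Epilogue}

It remains to prove the two corollaries from the introduction. After that we give an example showing the limits of Theorem~\ref{thm:main}, and we close with a question.

Corollary~\ref{cor:knots} rests on the following analogue of the fact that a knot has odd determinant. For the case of a single spanning surface in $\Si\times I$, compare \cite{BK-mock}.

\begin{lemma}\label{lem:odd}
Let $\Si$ be closed, connected, and oriented. If $P$ and $N$ are non-homologous spanning surfaces for a knot in $\Si\times I$, then $\cQ$ is nondegenerate.
\end{lemma}

\begin{proof}
For integral cycles $a,b$ on a surface $F$, we have $\cG_F(a,b)=\lk(b,\tau a)\pm p_*a\cdot p_*b$. The cycle $\tau a$ bounds the band of normal intervals over $a$ mod $2$, and this band meets $b$ in $a\cap b$. Hence
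\[
\cG_F(a,b)\equiv a\cdot b+p_*a\cdot p_*b\pmod 2 .
\]
Let $\Lambda\subset H(P,N)$ be the lattice of integral classes. On $\Lambda$, the terms involving $p_*$ for $P$ and for $N$ cancel. So the bilinear form of $\cQ$ reduces mod $2$ to the sum of the intersection forms of $P$ and $N$.

This sum is the intersection form of the abstract closed surface $T$ obtained by gluing $P$ and $N$ along the knot. Since $P$ and $N$ are not homologous, $p\colon T\to\Si$ has nonzero degree mod $2$. Thus $p^*$ embeds $H^1(\Si;\ZZ/2)$ as a nondegenerate subspace of $H^1(T;\ZZ/2)$. Dually, $p_*\colon H_1(T;\ZZ/2)\to H_1(\Si;\ZZ/2)$ is onto and has nondegenerate kernel. Because it is onto, $\Lambda$ is a direct summand of corank $2g(\Si)$ in $H_1(P;\ZZ)\oplus H_1(N;\ZZ)$, and $\Lambda/2\Lambda$ equals this kernel. So $\cQ$ has odd determinant on $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
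The checkerboard surfaces of an alternating diagram are not homologous, and they are semidefinite of opposite signs by \eqref{eq:semi}. Conversely, if $P,N$ are non-homologous and $\cG_P\ge0\ge\cG_N$, then $\cQ\ge0$. By Lemma~\ref{lem:odd} the pair is definite, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
An alternating diagram of the link has only disk regions, and so does its lift. By \eqref{eq:semi}, one checkerboard surface of the lift is positive definite. Conversely, let $P$ be a positive definite spanning surface for the preimage. The deck involution $\iota$ reverses the orientation of $\wt\Si\times I$, so $\iota(P)$ is negative definite. Thus $(P,\iota(P))$ is a definite spanning pair, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{example}
Let $\Si$ be the square torus, and let $L=J\cup K$, where $J$ and $K$ are closed geodesics of slopes $1$ and $-1$ and $J$ lies at a higher level than $K$. The diagram has two crossings, with opposite signs $\eta_e$, and two square regions. Its checkerboard surfaces $P$ and $N$ are not homologous, and $p_*$ identifies both $H_1(P)$ and $H_1(N)$ with $H_1(\Si)$. By Lemma~\ref{lem:diagram}, both forms take the value $a^2-b^2$ on the class $(a,b)$, up to a common sign. So $\cQ=0$.

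This link is not alternating. Color $J$ by $0$ and the two arcs of $K$ by $1$ and $-1$. In an alternating diagram, the corresponding coloring would be even on $J$ and odd on $K$. By Lemma~\ref{lem:color}, $J$ and $K$ would not cross, although their homology classes have intersection number $\pm2$.

Thus the hypothesis $\cQ>0$ in Theorem~\ref{thm:main} cannot be relaxed to $\cQ\ge0$ for links, even for non-homologous surfaces. Nor is it enough to test $\cQ$ on pairs of classes that are null-homologous in $\Si\times I$, since here there are no nonzero such pairs.
\end{example}

Our proof for twisted bundles uses the invariance condition in Definition~\ref{def:general}(ii), and we do not know whether it can be dropped. More generally, if the preimage of a link in a finite cover of an $I$-bundle has a connected alternating diagram, when is the link itself alternating?

\end{document}
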